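\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Open Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\maxsupp}{\mathrm{maxsupp}}
\newcommand{\minsupp}{\mathrm{minsupp}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\aff}{\mathrm{aff}}

\begin{document}

\title{Weak Indivisibility of Projective Spaces and of Structures with Finitely Many Relations}
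\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the projective space of countable dimension over a finite
field is weakly indivisible, and determine exactly which infinite
off-diagonal versions of the Graham--Leeb--Rothschild Theorem hold in
countable dimension. We also answer a question of Laflamme, Nguyen Van
Th\'e, Pouzet and Sauer by constructing a countable homogeneous structure
which is age indivisible but not weakly indivisible, and which has only
two binary relations, or a single ternary one.
\end{abstract}

\section{Introduction}

This paper is concerned with colourings in which one colour omits some
finite configuration, and with the question whether the other colour must
then contain a copy of the whole space. We begin with the terminology, for
which \cite{Fra} is a general reference.

The {\em age} of a relational structure $\CR$ is the class of finite
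structures which embed into it. A {\em local isomorphism} is an isomorphism
between two finite induced substructures, and $\CR$ is {\em homogeneous} if
all of these extend to automorphisms. A countable homogeneous structure
embeds every countable structure whose age is contained in its own. We call
$\CR$ {\em oligomorphic} if its automorphism group has finitely many orbits
on $n$-tuples for each $n$. This holds for every homogeneous structure with
finitely many relations.

\begin{definition}
A relational structure $\CR$ is
\begin{enumerate}
\item {\em indivisible} if in every red and blue colouring of its elements
some colour contains a copy of $\CR$;
\item {\em weakly indivisible} if in every such colouring the red part has
the same age as $\CR$ or the blue part contains a copy of $\CR$;
\item {\em age indivisible} if in every such colouring some colour has the
same age as $\CR$.
\end{enumerate}
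\end{definition}

\noindent These properties are listed in decreasing order of strength. For
vector spaces, age indivisibility comes from the theorem of Graham, Leeb
and Rothschild.

\begin{theorem}\label{theorem:glr}\cite{GLR}
Let $\F$ be a finite field and $t\leq k$. If the $t$-dimensional subspaces
of a vector space over $\F$ of sufficiently large dimension are coloured
with two colours, then those contained in some $k$-dimensional subspace all
receive one colour. The same holds for affine subspaces.
\end{theorem}

The corresponding weak indivisibility statements are the following.

\begin{definition}
Let $V$ be a vector space of countably infinite dimension. We write
$V\to(k,\omega)^t$ if for every red and blue colouring of the
$t$-dimensional subspaces of $V$ there is a $k$-dimensional subspace all of
whose $t$-dimensional subspaces are red, or an infinite dimensional
subspace all of whose $t$-dimensional subspaces are blue. We write
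$V\to(k,\omega)^t_{\aff}$ for the same statement about affine subspaces.
\end{definition}

Over $\F_2$, Hindman's Theorem \cite{hindman} gives $V\to(k,\omega)^1$, even
with $k=\omega$. Over larger fields the case $k=\omega$ fails, because of
the oscillation colouring described in \cite{LNPS}. The main positive result
of Laflamme, Nguyen Van Th\'e, Pouzet and Sauer \cite{LNPS} is that
$V\to(k,\omega)^0_{\aff}$ holds for all finite $k$ over every finite field.
They also show that it fails over infinite fields.

We settle all remaining cases. For finite $k>t$,
Theorem~\ref{theorem:complete} states that
\[
\begin{array}{lcll}
V\to(k,\omega)^t & \iff & \F \mbox{ is finite and } t=1 & \quad(t\geq 1),\\[2pt]
V\to(k,\omega)^t_{\aff} & \iff & \F \mbox{ is finite and } t=0 & \quad(t\geq 0).
\end{array}
\]
The essential case is $V\to(k,\omega)^1$, the weak indivisibility of the
projective space. It follows from Theorem~\ref{theorem:asymptotic}: {\em a
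set of nonzero vectors which meets every infinite dimensional subspace
contains, for each $k$, a generator of every line of some $k$-dimensional
subspace}. The theorem of \cite{LNPS} is also an immediate consequence. The
proof in \cite{LNPS} enlarges an arbitrary finite blue affine subspace step
by step, and this is not possible for linear subspaces. For instance, colour
red all but one of the lines outside a hyperplane, and the other lines blue.
There is no red plane, yet the exceptional line lies in no blue plane. We
use ultrafilters instead.

\medskip

The paper \cite{LNPS} also gave the first age indivisible structures which
are not weakly indivisible. One is homogeneous with infinitely many
relations, the other has one ternary relation and is not homogeneous, and
neither is oligomorphic. Its authors asked whether a countable homogeneous
example can satisfy a finiteness condition: finitely many relations, an
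oligomorphic automorphism group, or finite arity. The later results known to
us give sufficient conditions for weak indivisibility, see
\cite{NS,Sa14}. In particular, Sauer \cite{Sa20} proved it for all
transitive homogeneous structures with free amalgamation.

All three finiteness conditions can be met at once.
Theorem~\ref{theorem:binary} gives a homogeneous example with two binary
relations, whose age is defined by conditions on three points. It follows
that there is a homogeneous example in every language having two binary
symbols or a symbol of arity at least three. Symmetry does not restore the
implication: there is a primitive example with finitely many binary
relations (Theorem~\ref{theorem:primitive}), and for every $k$ a
$k$-transitive example with finitely many relations
(Theorem~\ref{theorem:transitive}). If homogeneity is dropped, an
oligomorphic graph will do (Corollary~\ref{cor:grassmann}). The one language
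which we leave undecided, up to unary symbols, is that of a single binary
relation.

\section{The Semigroup Structure}\label{section:semigroup}

As in \cite{LNPS}, we identify a space $V$ of countably infinite dimension
over $\F$ with the space of finitely supported functions from $\omega$ to
$\F$. The least and largest elements of the support $\supp(f)$ of $f\neq0$
are $\minsupp(f)$ and $\maxsupp(f)$, and $f\lll g$ means
$\maxsupp(f)<\minsupp(g)$. {\em Lines} and {\em planes} are subspaces of
dimension one and two.

For the rest of this section $\F$ is finite, and $\F^*=\F\setminus\{0\}$.
Let $\beta V$ be the compact space of ultrafilters on $V$, with vectors
identified with principal ultrafilters. Thus ``$A\in v$'' means $v\in A$ when
$v$ is a vector. For $A\subseteq V$ the set $\{s: A\in s\}$ is clopen.
Addition extends to an associative, noncommutative operation by
\[
A\in r+s \iff \{v: A\in v+s\}\in r,
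\]
where $A\in v+s$ means $\{x: v+x\in A\}\in s$. Multiplication by $a\in\F$
extends to a continuous homomorphism $s\mapsto as$, which is an automorphism
if $a\neq0$. An idempotent $e$ is {\em below} an idempotent $f$ if
$e+f=f+e=e$. We use the following standard facts, see
\cite[Chapters 1, 2 and 4]{HS}.
\begin{enumerate}
\item The maps $r\mapsto r+s$, for $s\in\beta V$, and $s\mapsto v+s$, for
$v\in V$, are continuous.
\item Every nonempty compact subsemigroup of a power of $\beta V$ contains an
idempotent.
\item $\beta V$ has minimal idempotents, and they are nonprincipal. If a
minimal idempotent $e$ lies in a compact subsemigroup $H$, then $e+H+e$ is a
group with identity $e$. Hence for every $\alpha\in H$ there are
$\gamma,\delta\in H$ such that
\begin{equation}\label{eq:cancel}
e+\alpha+\gamma=e=\delta+\alpha+e.
\end{equation}
\end{enumerate}

Fix a minimal idempotent $p$. Then $ap$ is a minimal idempotent for each
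$a\in\F^*$. Fix also $k\geq1$ and let $U=\F^k$. We regard linear maps
$U\to V$ as elements of $(\beta V)^{U\setminus\{0\}}$ and denote by $\CE$
the closure of the set of these maps. By the two continuity properties,
$\CE$ is a compact semigroup under coordinatewise addition. It is closed
under multiplication by scalars, and $P(au)=aP(u)$ for $P\in\CE$ and
$a\in\F^*$.

For an ordered basis $B=(b_1,\dots,b_k)$ of $U$ and $u\neq0$, let
$\lambda_B(u)$ be the first nonzero coordinate of $u$ with respect to $B$,
and put $P_B(u)=\lambda_B(u)p$. The next lemma is a form of the known fact
that first entries matrices have images in central sets \cite{BDH,HS}. We
include a proof, by the method of Furstenberg and Katznelson \cite{FK}.

\begin{lemma}\label{lem:first}
$P_B\in\CE$ for every ordered basis $B$ of $U$.
\end{lemma}

\begin{proof}
Let $U_j=\spa(b_{j+1},\dots,b_k)$. Define $Q_j(u)=0$ for $u\in U_j$ and
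$Q_j(u)=\lambda_B(u)p$ otherwise. Then $Q_0=0\in\CE$ and $Q_k=P_B$. We assume
that the idempotent $Q=Q_{j-1}$ lies in $\CE$ and prove that $Q_j\in\CE$.

Write $\ell(u)$ for the $j$-th coordinate of $u$, and let $D$ be the set of
$P\in\CE$ with $P(u)=\ell(u)p$ for all nonzero $u\in U_{j-1}$. This is a
compact semigroup. It contains the limit, as $x\to p$, of the linear maps
$u\mapsto\ell(u)x$. Since $Q$ vanishes on $U_{j-1}$ we have $D+Q\subseteq D$,
so $D+Q$ is a compact semigroup and contains an idempotent $J$. As $J+Q=J$,
the element $Q+J\in\CE$ is an idempotent below $Q$. For $u\notin U_{j-1}$,
minimality of $Q(u)$ gives $(Q+J)(u)=Q(u)$. For $u\in U_{j-1}$ we have
$(Q+J)(u)=\ell(u)p$. Hence $Q+J=Q_j$.
\end{proof}

The point of our argument is that $P_B$ can be modified on the line spanned
by $b_k$ without being changed anywhere else. For $s\in\beta V$ define
\[
P_B^s(ab_k)=as \quad (a\in\F^*),\qquad
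P_B^s(u)=\lambda_B(u)p \quad (u\notin\spa(b_k)),
\]
and let
\[
H=\{s\in\beta V: P^s_B\in\CE \mbox{ for every ordered basis } B \mbox{ of } U\}.
\]

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item $H$ is a compact semigroup which contains $ap$ for all $a\in\F^*$.
\item If $r\in H$ and $s_x\in H$ for all $x\in V$, then
$\lim_{x\to r}(x+s_x)\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $s\mapsto P_B^s$ is continuous, and $P_B^r+P_B^s=P_B^{r+s}$ because
each $\lambda_B(u)p$ is idempotent. So $H$ is closed and closed under
addition. Moreover $P_B^{ap}=P_{B'}$ for
$B'=(b_1,\dots,b_{k-1},a^{-1}b_k)$, and Lemma~\ref{lem:first} gives
$ap\in H$.

For Item 2, let $t=\lim_{x\to r}(x+s_x)$ and fix $B$. Since $P_B^r\in\CE$,
some ultrafilter $\CU$ on the set of linear maps $U\to V$ converges to
$P_B^r$. The element
\[
T=\lim_{\varphi\to\CU}\big(\varphi+P_B^{s_{\varphi(b_k)}}\big)
\]
belongs to $\CE$. If $u\notin\spa(b_k)$, then
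\[
T(u)=\lim_{\varphi\to\CU}\big(\varphi(u)+\lambda_B(u)p\big)
=\lambda_B(u)p+\lambda_B(u)p=\lambda_B(u)p.
\]
The image of $\CU$ under $\varphi\mapsto\varphi(b_k)$ is $r$, so $T(b_k)=t$.
Therefore $P_B^t=T\in\CE$.
\end{proof}

\section{Vector spaces of countable dimension}

\subsection{Colourings of Lines over Finite Fields}

We keep the notation of Section~\ref{section:semigroup}. Let
$R\subseteq V\setminus\{0\}$ be a set which meets every infinite dimensional
subspace of $V$. For $c\in\F^*$ put
\[
G_c=\{v\in V: R\in v+s+cp \mbox{ for some } s\in H\}.
\]

\begin{lemma}\label{lem:back}
If $v\in V$, $r\in H$ and $G_c\in v+r$, then $v\in G_c$.
\end{lemma}

\begin{proof}
The set $\{x: v+x\in G_c\}$ belongs to $r$. For $x$ in this set choose
$s_x\in H$ with $R\in v+x+s_x+cp$, and put $s_x=p$ for all other $x$. By
Lemma~\ref{lem:H}, $t=\lim_{x\to r}(x+s_x)$ lies in $H$. The map
$y\mapsto v+y+cp$ is continuous on $\beta V$, so $R\in v+t+cp$.
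\end{proof}

\begin{lemma}\label{lem:large}
There are $a,c\in\F^*$ with $G_c\in ap$.
\end{lemma}

\begin{proof}
Let $Z=R\cup\bigcup_{c\in\F^*}G_c$. If $R\in v+ap$ then $v\in G_a$, as we see
by taking $s=ap$. Together with Lemma~\ref{lem:back} and the finiteness of
$\F$, this shows that
\begin{equation}\label{eq:out}
Z\notin v+ap \quad\mbox{for all } a\in\F^*
\end{equation}
whenever $v\notin Z$.

Suppose that (\ref{eq:out}) also holds for $v=0$. Let $X$ be a finite
dimensional subspace with no nonzero element in $Z$. By (\ref{eq:out}), the
set of $x$ such that $v+ax\notin Z$ for all $v\in X$ and $a\in\F^*$ belongs to
$p$. As $p$ is nonprincipal, it has an element $x\notin X$, and $X+\F x$ again
has no nonzero element in $Z$. Starting from $X=\{0\}$ we obtain an infinite
dimensional subspace disjoint from $R$, a contradiction.

Hence $Z\in ap$ for some $a\in\F^*$. Either some $G_c$ belongs to $ap$, or
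$R\in ap=ap+ap$. In the second case $\{v: R\in v+ap\}\in ap$, and this set is
contained in $G_a$.
\end{proof}

Fix $a$ and $c$ as in Lemma~\ref{lem:large}. We next show that prescribed
terms from $H$ can be absorbed, both before reaching $G_c$ and on the way
from $G_c$ to $R$.

\begin{lemma}\label{lem:absorb}
Let $\alpha\in H$. Then
\begin{enumerate}
\item $G_c\in ap+\alpha$;
\item for every $v\in G_c$ there is $s\in H$ with $R\in v+s+\alpha+cp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:cancel}) there is $\gamma\in H$ with $ap+\alpha+\gamma=ap$.
Therefore $\{v: G_c\in v+\gamma\}\in ap+\alpha$, and this set is contained in
$G_c$ by Lemma~\ref{lem:back}. For Item 2, take $s'\in H$ with
$R\in v+s'+cp$ and $\delta\in H$ with $\delta+\alpha+cp=cp$, and let
$s=s'+\delta$.
\end{proof}

We can now treat the lines of $U$ one at a time.

\begin{theorem}\label{theorem:asymptotic}
Let $V$ have countably infinite dimension over a finite field, and let
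$R\subseteq V\setminus\{0\}$ meet every infinite dimensional subspace of
$V$. Then for every $k\geq1$ there are linearly independent
$x_1,\dots,x_k\in V$ such that
\[
x_i+\spa(x_{i+1},\dots,x_k)\subseteq R \quad\mbox{for all } 1\leq i\leq k.
\]
\end{theorem}

\begin{proof}
Let $B_0$ be the standard basis of $U$, and list the vectors $u$ with
$\lambda_{B_0}(u)=1$ as $u_1,\dots,u_m$. Each line of $U$ contains exactly one
of them. It suffices to find a linear map $\varphi:U\to V$ with
$\varphi(u_j)\in R$ for all $j$. Indeed such a map is injective because
$0\notin R$, and the image of $B_0$ is then as required.

For $1\leq i\leq m$ choose an ordered basis $B_i$ whose last vector is $u_i$.
For $1\leq j\leq m$ define elements of $H$ by
\[
e_{0,j}=ap,\qquad e_{i,j}=\lambda_{B_i}(u_j)p\quad(1\leq i\leq m,\ i\neq j),
\qquad e_{m+1,j}=cp.
\]
We construct linear maps $\varphi_0,\dots,\varphi_{m+2}$ such that, for all
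$1\leq j\leq m$,
\begin{align}
G_c&\in\varphi_i(u_j)+e_{i,j}+\dots+e_{j-1,j} &&\mbox{if } i\leq j,\label{eq:before}\\
R&\in\varphi_i(u_j)+e_{i,j}+\dots+e_{m+1,j} &&\mbox{if } i>j,\label{eq:after}
\end{align}
where empty sums are $0$. By Item 1 of Lemma~\ref{lem:absorb} we may take
$\varphi_0=0$.

Given $\varphi_i$ with $i\leq m+1$, choose $P\in\CE$ as follows. If $i=0$ let
$P=aP_{B_0}$, and if $i=m+1$ let $P=cP_{B_0}$. If $1\leq i\leq m$, then
(\ref{eq:before}) with $j=i$ says that $\varphi_i(u_i)\in G_c$. Item 2 of
Lemma~\ref{lem:absorb} gives $s\in H$ with
\[
R\in\varphi_i(u_i)+s+e_{i+1,i}+\dots+e_{m+1,i},
\]
and we let $P=P^s_{B_i}$.

In each case $P(u_j)=e_{i,j}$ for all $j\neq i$. Consequently
(\ref{eq:before}) and (\ref{eq:after}) hold at stage $i+1$ with
$\varphi_i+P$ in the place of $\varphi_{i+1}$. These are finitely many open
conditions on $P$, since $y\mapsto v+y+z$ is continuous for $v\in V$ and
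$z\in\beta V$. By the definition of $\CE$ they are also satisfied by some
linear map $\psi$, and we put $\varphi_{i+1}=\varphi_i+\psi$.

At the last stage, (\ref{eq:after}) says that $\varphi_{m+2}(u_j)\in R$ for
all $j$.
\end{proof}

\subsection{Higher Dimensions and Infinite Fields}

In the next two lemmas the field is arbitrary. We use two elementary facts.
No vector space is the union of two proper subspaces. An infinite dimensional
subspace of $V$ contains nonzero vectors supported above any given integer,
since the vectors so supported form a subspace of finite codimension.

\begin{lemma}\label{lem:block}
Let $t\geq2$. Colour a $t$-dimensional subspace red if it has a basis
$f_1\lll\dots\lll f_t$, and blue otherwise. Then every infinite dimensional
subspace contains a red subspace, and every $(t+1)$-dimensional subspace
contains a blue one.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\dim W=t+1$. By Gaussian elimination,
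$\minsupp$ takes exactly $t+1$ values $\mu_1<\dots<\mu_{t+1}$ on
$W\setminus\{0\}$, and $\maxsupp$ takes exactly $t+1$ values
$\nu_1<\dots<\nu_{t+1}$. The vectors of $W$ supported in $[\mu_2,\infty)$
form a subspace of dimension $t$, and those supported in $[0,\nu_2]$ form one
of dimension $2$. These two subspaces share a nonzero vector, so
$\mu_2\leq\nu_2$.

Up to scalars there is a unique $f\in W$ with $\minsupp(f)=\mu_{t+1}$, and a
unique $g\in W$ with $\maxsupp(g)=\nu_1$. Choose a hyperplane $X$ of $W$
containing neither. On $X\setminus\{0\}$ the values of $\minsupp$ are
$\mu_1,\dots,\mu_t$, and those of $\maxsupp$ are $\nu_2,\dots,\nu_{t+1}$. A
basis $f_1\lll\dots\lll f_t$ of $X$ would give
$\nu_2=\maxsupp(f_1)<\minsupp(f_2)=\mu_2$. So $X$ is blue.
\end{proof}

For a nonzero finite dimensional subspace $X$, let $I(X)$ be the least
interval of $\omega$ containing the supports of all its elements.

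\begin{lemma}\label{lem:affine}
Let $t\geq1$. Colour a $t$-dimensional affine subspace $v+X$ red if one of its
elements vanishes on $I(X)$, and blue otherwise. Then every infinite
dimensional affine subspace contains a red one, and every $(t+1)$-dimensional
affine subspace contains a blue one.
\end{lemma}

\begin{proof}
If $W$ is infinite dimensional, choose a $t$-dimensional $X\subseteq W$
supported above $\supp(v)$. Then $v+X\subseteq v+W$ is red.

Let $\dim W=t+1$. Some $w\in W$ is nonzero at both ends of $I(W)$. Choose a
hyperplane $X$ of $W$ containing $w$, so that $I(X)=I(W)$. The difference of
two distinct elements of $v+W$ does not vanish on $I(W)$, so at most one
element of $v+W$ vanishes there. Hence at most one of the cosets of $X$ in
$v+W$ is red.
\end{proof}

\begin{theorem}\label{theorem:complete}
Let $V$ have countably infinite dimension over a field $\F$, and let
$t<k<\omega$.
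\begin{enumerate}
\item For $t\geq1$, $V\to(k,\omega)^t$ if and only if $\F$ is finite and
$t=1$.
\item For $t\geq0$, $V\to(k,\omega)^t_{\aff}$ if and only if $\F$ is finite
and $t=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\F$ be finite. If a colouring of the lines has no blue infinite
dimensional subspace, apply Theorem~\ref{theorem:asymptotic} to the set of
nonzero vectors on red lines. All lines of $\spa(x_1,\dots,x_k)$ are then
red.

If a colouring of the vectors has no blue infinite dimensional affine
subspace, let $R$ be the set of nonzero red vectors. For every infinite
dimensional subspace $W$, the set $W\setminus\{0\}$ contains an infinite
dimensional affine subspace and so meets $R$. Theorem~\ref{theorem:asymptotic}
gives a red affine subspace $x_1+\spa(x_2,\dots,x_{k+1})$.

Lemmas~\ref{lem:block} and~\ref{lem:affine} exclude all larger values of $t$.
If $\F$ has infinite cardinality $\kappa$, there are $\kappa$ planes, each
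containing $\kappa$ lines. A recursion of length $\kappa$ therefore colours
the lines so that each plane sees both colours. The same argument applies to
affine lines and their points, a case already settled in \cite{LNPS}.
\end{proof}

\subsection{The Grassmann Graph}

For a vector space $W$, let $\CG(W)$ be the graph whose vertices are the
planes of $W$, two being adjacent when their intersection is a line.

\begin{cor}\label{cor:grassmann}
If $V$ has countably infinite dimension over $\F_q$, then the graph $\CG(V)$
is oligomorphic and age indivisible, but not weakly indivisible.
\end{cor}

\begin{proof}
The general linear group of $V$ has finitely many orbits on $n$-tuples of
planes, and age indivisibility follows from Theorem~\ref{theorem:glr}.

Let $W\subseteq V$ have dimension at least $5$, possibly infinite, and let
$\epsilon$ embed $\CG(W)$ into $\CG(V)$. Pairwise adjacent planes either share
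a line or lie in one $3$-dimensional subspace. More than $q^2+q+1$ planes of
$W$ pass through each line $L$ of $W$, so their images share a unique line
$g(L)$. Distinct lines of $W$ lie in distinct nonadjacent planes of $W$, so
$g$ is injective. It therefore maps the $q+1$ lines of each plane $X$ onto
those of $\epsilon(X)$. It follows that the union of the lines $g(L)$ is a
subspace $W'$ of the same dimension as $W$, and that the range of $\epsilon$
is $\CG(W')$.

In the colouring of Lemma~\ref{lem:block} with $t=2$ there is thus neither a
red copy of $\CG(\F_q^5)$ nor a blue copy of $\CG(V)$.
\end{proof}

\section{Structures with Finitely Many Relations}

\subsection{Two Binary Relations}

Consider structures with an equivalence relation $E$ and an irreflexive
binary relation $S$. When $S(a,b)$ holds, write $a\sim b$ if $a$ and $b$ are
equivalent and $a\to b$ if they are not. Let $\CK$ be the class of finite
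such structures in which
\begin{enumerate}
\item $\sim$ is symmetric;
\item if $a\to b$ and $E(b,b')$, then $a\to b'$;
\item there are no $a,a',b$ with $a\sim a'$, $a\to b$ and $a'\to b$.
\end{enumerate}
By Condition 2 we may write $a\to C$ for a class $C$. Thus each class carries
a graph, in which the vertices pointing to any given class form an
independent set.

\begin{lemma}\label{lem:amalg}
$\CK$ has the strong amalgamation property.
\end{lemma}

\begin{proof}
Let $B_1,B_2\in\CK$ agree on $A=B_1\cap B_2$, which may be empty. On
$B_1\cup B_2$, merge a class of $B_1$ with a class of $B_2$ when they meet, and
let $\sim$ be the union of the two given graphs. Put $a\to C$ if, for some
$i$, the point $a$ lies in $B_i$ and points in $B_i$ to an element of $C$.

Suppose that $a\in B_1$, that $C$ meets $B_1$, and that $a\to C$ is witnessed
in $B_2$. Then $a\in A$, and $C$ meets both sides and hence meets $A$. So $a$
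points to $C\cap A$, and $a\to C$ is also witnessed in $B_1$. By symmetry,
both $B_i$ are induced substructures.

Conditions 1 and 2 are clear. Suppose that $a\sim a'$, say in $B_1$, and that
both point to $C$. If $C$ meets $B_1$, then Condition 3 fails in $B_1$.
Otherwise both arrows are witnessed in $B_2$, and Condition 3 fails there.
\end{proof}

Let $\CM$ be the countable homogeneous structure with age $\CK$. For
$n\geq1$ we define a structure $\CS_n$ on the $(2n+1)$-element subsets of
$\omega$. Writing $m(a)$ for the middle element of $a$, put
\[
\begin{array}{lcl}
E(a,b)&\iff& m(a)=m(b),\\
a\sim b&\iff& m(a)=m(b) \mbox{ and } a\cap b=\{m(a)\},\\
a\to b&\iff& m(b)\in a\setminus\{m(a)\}.
\end{array}
\]
Conditions 1 to 3 hold, so $\CS_n$ embeds into $\CM$.

\begin{lemma}\label{lem:sets}
Every $A\in\CK$ embeds into $\CS_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Choose pairwise distinct rationals: one $m_C$ for each class $C$ of $A$, and
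one for each unordered pair of distinct, equivalent, nonadjacent elements.
For $a\in C$, let $X_a$ consist of $m_C$, all $m_D$ with $a\to D$, and the
rationals chosen for the pairs containing $a$. If $n>|X_a|$ for all $a$, we can
enlarge each $X_a$ by new rationals, used for $a$ only, until it has $n$
elements on each side of $m_C$.

For a class $D\neq C$ we have $m_D\in X_a$ exactly when $a\to D$. For distinct
$a,b\in C$, Condition 3 shows that $X_a\cap X_b=\{m_C\}$ if $a\sim b$. If
$a\not\sim b$, then $X_a$ and $X_b$ also share the rational chosen for
$\{a,b\}$. Mapping the finitely many rationals involved increasingly into
$\omega$ gives the embedding.
\end{proof}

The colouring below compares classes by their place in an enumeration, a
device familiar from Sauer's proofs of divisibility, see \cite{Sa20}.

\begin{theorem}\label{theorem:binary}
The homogeneous structure $\CM$ is age indivisible but not weakly
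indivisible. In fact it has a colouring in which the red part omits a
two-element member of $\CK$, and the blue part contains no infinite
$\sim$-clique.
\end{theorem}

\begin{proof}
Let $\CM$ be coloured with two colours. Apply Ramsey's Theorem to the induced
colouring of a copy of $\CS_n$. The $(2n+1)$-element subsets of any infinite
subset of $\omega$ form a copy of $\CS_n$, so some colour contains such a
copy. One colour does so for infinitely many $n$, and its age is $\CK$ by
Lemma~\ref{lem:sets}.

Now enumerate the classes of $\CM$ as $C_0,C_1,\dots$. Colour $a\in C_n$ blue
if $a\to C_j$ for some $j<n$, and red otherwise. If $a\to b$ and $b\to a$, then
the one in the later class is blue. So the red part omits this member of
$\CK$. An infinite $\sim$-clique lies in a single class $C_n$, and at most one
of its vertices points to each $C_j$. It therefore has at most $n$ blue
vertices. Since $\CM$ embeds an infinite $\sim$-clique, there is no blue copy
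of $\CM$.
\end{proof}

\begin{cor}\label{cor:languages}
In every relational language with two binary symbols, or with a symbol of
arity at least three, there is a countable homogeneous structure which is age
indivisible but not weakly indivisible.
\end{cor}

\begin{proof}
Unused symbols are interpreted as empty. Given a symbol $T$ of arity at least
three, let it hold of $(a,b,\dots,b)$ when $a\neq b$ and $E(a,b)$, of
$(a,a,b,\dots,b)$ when $S(a,b)$, and of no other tuple. The resulting
structure has the same local isomorphisms and self-embeddings as $\CM$.
\end{proof}

\subsection{A Primitive Binary Structure}

A structure is {\em primitive} if its automorphism group preserves no
nontrivial equivalence relation. The equivalence relation was essential
above, but it can be avoided by comparing gaps between real numbers, in the
spirit of the colourings in \cite{Blass}.

Consider finite sets $A$ with a linear order on $A\times\{0,1,2,3\}$ such that
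$a_0<a_1<a_2<a_3$ for all $a\in A$, where $a_i$ stands for $(a,i)$. We code the
order by the sixteen binary relations $a_i<b_j$. This class amalgamates
because finite linear orders amalgamate strongly. Let $\CN$ be the
corresponding countable homogeneous structure. By the extension property its
order is dense without endpoints, so we identify that order with $\Q$. For
the same reason, whenever $I_0<I_1<I_2<I_3$ are nonempty open intervals, there
is an element $a$ with $a_i\in I_i$ for all $i$.

\begin{theorem}\label{theorem:primitive}
The homogeneous structure $\CN$ is primitive and age indivisible, but not
weakly indivisible.
\end{theorem}

\begin{proof}
Suppose that an invariant equivalence relation has $a\equiv b$ with $a\neq b$.
By homogeneity $a\equiv b'$ for all $b'$ whose coordinates are close enough to
those of $b$. Hence some pair with $b_0<b'_0<b_1<b'_1<b_2<b'_2<b_3<b'_3$ is
equivalent, and so is every such pair. Consider five elements ordered like the
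quadruples $(4n,4n+5,4n+10,4n+15)$, $0\leq n\leq4$. Consecutive ones are
equivalent, and the first lies entirely to the left of the last. So
$a\equiv b$ whenever $a_3<b_0$. Any two elements have a third to their right,
and are therefore equivalent.

Regard each $4$-element subset $a$ of $\omega$ as an increasing quadruple, and
order the pairs $(a,i)$ by the value of the corresponding entry, breaking
ties arbitrarily. This structure embeds into $\CN$. Every member of the age
of $\CN$ is realized by pairwise disjoint subsets of any infinite subset of
$\omega$. Age indivisibility follows from Ramsey's Theorem.

Colour $a$ red if $a_2-a_1$ exceeds both $a_1-a_0$ and $a_3-a_2$, and blue
otherwise. There is no red pair with $a_0<b_0<a_1<a_2<b_1<b_2<a_3<b_3$, for it
would satisfy
\[
a_2-a_1<b_1-b_0<b_2-b_1<a_3-a_2<a_2-a_1.
\]
A self-embedding $\epsilon$ of $\CN$ induces a strictly increasing map
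$g:\Q\to\Q$ with $\epsilon(a)_i=g(a_i)$. Choose open intervals
$I\subseteq(0,1)$ and $J\subseteq(2,3)$ on each of which $g$ varies by less
than $g(2)-g(1)$. If $a_0,a_1\in I$ and $a_2,a_3\in J$, then $\epsilon(a)$ is
red. So there is no blue copy of $\CN$.
\end{proof}

\subsection{Multiply Transitive Structures}

Fix $k\geq1$, and put $d=k+1$ and $r=k+2$. We consider structures with two
$r$-ary relations $S$ and $T$ which hold only of tuples with distinct
entries. For a $d$-tuple $\bar x$ let $S(\bar x)=\{a: S(a,\bar x)\}$. An {\em
$S$-clique} is a set in which $S$ holds of all $r$-tuples with distinct
entries.

For $I\subseteq\{1,\dots,d\}$ let $m_I=r^{|I|+1}$. An {\em $I$-fan} is a family
of $m_I$ tuples $(c^j,a^j_1,\dots,a^j_d)\in T$, together with $d$-tuples
$\bar x_i$ for $i\in I$, such that
\begin{enumerate}
\item the points $c^j$ are distinct and form an $S$-clique;
\item if $i\in I$, then $a_i^j\in S(\bar x_i)$ for all $j$;
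\item if $i\notin I$, then $a^j_i$ does not depend on $j$.
\end{enumerate}
Other coincidences among the points are allowed. Hence a structure contains an
$I$-fan exactly when it receives a homomorphism from a certain finite
connected structure $F_I$. Let $n$ bound the sizes of all the $F_I$, and let
$\CD$ be the class of structures without fans. It is axiomatized by universal
sentences.

A {\em free amalgam} of two structures which agree on their intersection is
their union, with no further tuples in the relations.

\begin{lemma}\label{lem:free}
$\CD$ is closed under free amalgams over sets of at most $k$ points.
\end{lemma}

\begin{proof}
Let $X_1,X_2\in\CD$ meet in a set $Z$ with $|Z|\leq k$. Suppose that their
free amalgam contains an $I$-fan, with $I$ minimal. The $S$-clique lies on one
side, say in $X_1$. A $T$-tuple of the fan which is not contained in $X_1$
lies in $X_2$, and so has $c^j\in Z$. Thus at least $m_I-k$ of these tuples
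lie in $X_1$. In particular $a^j_i\in X_1$ for $i\notin I$.

Let $i\in I$. If $\bar x_i$ has an entry outside $X_1$, then
$S(\bar x_i)\subseteq X_2$, so $a^j_i\in Z$ for at least $m_I-k$ values of $j$.
Since $m_I-k\geq k\,m_{I\setminus\{i\}}$, some $m_{I\setminus\{i\}}$ tuples
have the same point $a^j_i$. They form an $(I\setminus\{i\})$-fan, contrary to
minimality. So $\bar x_i$ lies in $X_1$. One of its $k+1$ distinct entries is
outside $X_2$, which gives $S(\bar x_i)\subseteq X_1$. The entire fan is
therefore in $X_1$, a contradiction.
\end{proof}

We pass to a homogeneous structure by a known method for classes defined by
forbidden homomorphisms \cite{CSS,HN}. Let $\CR_0$ be a countable
existentially closed member of $\CD$, see \cite{Hodges}. This means that every
existential formula with parameters in $\CR_0$ which holds in an extension
belonging to $\CD$ already holds in $\CR_0$. Since $\CD$ is closed under
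disjoint unions, all its finite members embed into $\CR_0$.

Let $\CR$ be the expansion of $\CR_0$ by all relations defined by formulas
$\exists\bar y\,\theta(\bar x,\bar y)$ in at most $n$ variables, where
$\theta$ is a conjunction of atomic $S$- and $T$-formulas. There are only
finitely many such relations.

\begin{lemma}\label{lem:homog}
\begin{enumerate}
\item Every finite set $A$ lies in a finite substructure $A^+$ of $\CR_0$ such
that each embedding of $A^+$ into $\CR_0$ restricts on $A$ to a local
isomorphism of $\CR$.
\item $\CR$ is homogeneous, and its automorphism group is $k$-transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. Consider each of the finitely many defining formulas and each tuple
from $A$. If the formula holds, put witnesses into $A^+$. If it fails, then it
is inconsistent with the axioms of $\CD$ and the diagram of $\CR_0$, by
existential closure. By compactness a finite part of the diagram suffices, and
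we put its points into $A^+$.

Item 2. Let $f:A\to A'$ be a local isomorphism of $\CR_0$. Form the free
amalgam $X_f$ of $\CR_0$ and a second copy $\CR_0'$, where each $a\in A$ in the
second copy is identified with $f(a)$ in the first. Suppose that
$X_f\in\CD$. For any point $b$, existential closure gives an embedding of
$(A\cup\{b\})^+$ into $\CR_0$ which extends $f$. By Item 1, $f$ then extends to
a local isomorphism of $\CR$ defined at $b$.

Now let $f$ be a local isomorphism of $\CR$, and suppose that $h:F_I\to X_f$ is
a homomorphism. As $F_I$ is connected and neither copy contains a fan, some
points are mapped into the overlap. The substructure $h^{-1}[\CR_0']$ of $F_I$
is described by one of our formulas, with these points as its free variables.
This formula holds of a tuple from $A$, and hence of its image under $f$. We
can therefore redefine $h$ on the points mapped outside $\CR_0$ so as to obtain
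a homomorphism $F_I\to\CR_0$, which is impossible. So $X_f\in\CD$, and
homogeneity follows by back and forth.

Finally, any bijection $f$ between $k$-element sets is a local isomorphism of
$\CR_0$, and $X_f\in\CD$ by Lemma~\ref{lem:free}. So $f$ is a local isomorphism
of $\CR$ and extends to an automorphism.
\end{proof}

\begin{theorem}\label{theorem:transitive}
For every $k$ there is a countable homogeneous structure with finitely many
relations and a $k$-transitive automorphism group which is age indivisible but
not weakly indivisible.
\end{theorem}

\begin{proof}
We show that $\CR$ has the last two properties.

For age indivisibility we argue as in \cite{NR}. Let $A$ be a finite set with
at least two elements. By a theorem of Erd\H{o}s and Hajnal \cite{EH}, there is
a finite $|A^+|$-uniform hypergraph which is not $2$-colourable and has no
cycle of length at most $n$. Place a copy of $A^+$ on each edge. On any $n$
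vertices, the resulting structure is built from substructures of $A^+$ by free
amalgams over at most one point. By Lemma~\ref{lem:free} it has no fan, so it
embeds into $\CR_0$. Every colouring of $\CR$ with two colours makes some edge
monochromatic, and by Lemma~\ref{lem:homog} this edge contains a copy of the
substructure of $\CR$ on $A$. Letting $A$ exhaust $\CR$, we see that one colour
has the full age.

Next, enumerate all $d$-tuples as $\bar y_0,\bar y_1,\dots$, and put
\[
Y_l=\bigcup_{j\leq l}S(\bar y_j),\qquad
Z_l=\{c: T(c,a_1,\dots,a_d)\mbox{ for some } a_1,\dots,a_d\in Y_l\}.
\]
Colour $\bigcup_l(Y_l\setminus Z_l)$ red and the remaining points blue.

The $r$-element structure in which $S$ is empty and $T$ holds of all orderings
belongs to $\CD$, so it embeds into $\CR_0$. Suppose that it has a red copy.
For each point of the copy choose $l$ such that the point lies in
$Y_l\setminus Z_l$, and let $c$ be a point for which $l$ is largest. All the
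other points lie in $Y_l$, so $c\in Z_l$, a contradiction. Thus the red part
does not have the full age.

Let $K$ be an infinite $S$-clique, and let $\bar y_l$ consist of $d$ distinct
elements of $K$. All other elements of $K$ lie in $Y_l$. If $K\cap Z_l$ were
infinite, then by the pigeonhole principle there would be
$j_1,\dots,j_d\leq l$ such that infinitely many $c\in K$ satisfy
$T(c,a_1,\dots,a_d)$ for some $a_i\in S(\bar y_{j_i})$. This gives a
$\{1,\dots,d\}$-fan. Hence all but finitely many points of $K$ are red.

It remains to see that $\CR$, and hence each copy of $\CR$, contains an
infinite $S$-clique. It contains arbitrarily large finite ones and has finitely
many relations. By K\"onig's Lemma there is a countably infinite $S$-clique, in
the language of $\CR$, whose age is contained in that of $\CR$. This clique
embeds into $\CR$ by homogeneity.
\end{proof}

The theorem cannot be pushed further: a countably infinite structure whose
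automorphism group is $k$-transitive for every $k$ is isomorphic to each of its
infinite substructures, and so is indivisible.

\section{Conclusion}

In countable dimension, the off-diagonal infinite form of
Theorem~\ref{theorem:glr} holds exactly for the points of affine and projective
spaces over finite fields. For homogeneous structures, none of the finiteness
conditions proposed in \cite{LNPS} makes age indivisibility imply weak
indivisibility.

Corollary~\ref{cor:languages} comes within one case of deciding this
implication for every finite language. All points of an age indivisible
structure satisfy the same unary relations, so such relations play no role.
For graphs the implication is true. Indeed, by the classification of Lachlan
and Woodrow \cite{LW}, a countably infinite homogeneous graph is, up to
complementation, the Rado graph, a $K_n$-free Henson graph, or a disjoint union
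of cliques of equal size. The Rado graph and the Henson graphs are indivisible
\cite{EZS}. A union of cliques is age indivisible only if the number of cliques
and their size both lie in $\{1,\omega\}$, and it is then indivisible. In
particular the graph in Corollary~\ref{cor:grassmann} cannot be replaced by a
homogeneous one. We have not been able to decide the case of an arbitrary
binary relation, which may hold in both directions on some pairs and in only
one direction on others.

\begin{question}
Is every countable homogeneous age indivisible structure with a single binary
relation weakly indivisible?
\end{question}

\end{document}
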